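\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}

\title{Short proofs of two contraction criteria for non-autonomous basins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider automorphisms $F_j$ of $\C^2$ with
$a_j\|p\|\le\|F_j(p)\|\le b_j\|p\|$ on a ball, where $\sup b_j<1$.
Boc Thaler showed that their basin is parabolic if $b_j^m<a_j$, and
biholomorphic to $\C^2$ if also $b_1\cdots b_{j-1}\le b_j^m$ for large $j$.
We give short proofs of both statements. The first follows from the maximum
principle on an annulus. For the second we show, under a single weaker
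hypothesis, that the basin equals the basin of a uniformly attracting sequence.
As in the original proof, the last step is the theorem of Bera and Verma on
such sequences, which we quote and do not reprove.
\end{abstract}

\maketitle

\section{Introduction}

The basin of an attracting fixed point of an automorphism of $\C^2$ is
biholomorphic to $\C^2$, see Rosay--Rudin \cite{RR}. The situation is more
delicate when the map changes at every step. For a sequence $(F_n)$ of
automorphisms of $\C^2$ fixing the origin, put
$$
F(n):=F_n\circ\cdots\circ F_1,\qquad
\Omega:=\{p\in\C^2\mid F(n)(p)\to0\},
$$
and call $\Omega$ the non-autonomous basin of the sequence. Let $\B_R$ be the
open Euclidean ball of radius $R$ about the origin, and let $\B:=\B_1$. The
sequence is \emph{uniformly attracting} if there are $R>0$ and $0<C<D<1$ with
$$
C\|p\|\le\|F_n(p)\|\le D\|p\|\qquad(p\in\B_R,\ n\ge1).
$$
Bedford's conjecture predicted that $\Omega\simeq\C^2$ in this case. Wold
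\cite{Wold} confirmed it for $D^2<C$, and other partial results are collected
in \cite{Survey}. The general statement is the following.

\begin{theorem}[Bera--Verma {\cite[Theorem~1.1]{BV}}]\label{thm:BV}
The basin of a uniformly attracting sequence of automorphisms of $\C^2$ is
biholomorphic to $\C^2$.
\end{theorem}

Some lower bound on the maps is needed. Forn\ae ss \cite{Fshort} found
sequences with only the upper bound whose basins, the Short $\C^2$'s, carry
nonconstant bounded plurisubharmonic functions. Boc Thaler \cite{BT} recently
gave conditions on non-uniform lower bounds which rule this out. The purpose of
this note is to simplify the proof of his theorem.

\subsection{Statement of results}

A Stein manifold is called \emph{parabolic} if it has no nonconstant
plurisubharmonic function that is bounded above. Assume that, for some $R>0$
and all $j\ge1$,
\begin{equation}\label{eq:bounds}
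a_j\|p\|\le\|F_j(p)\|\le b_j\|p\|\quad(p\in\B_R),
\qquad 0<a_j\le b_j\le b<1.
\end{equation}
Set $A_n:=a_1\cdots a_n$ and $B_n:=b_1\cdots b_n$, with $A_0=B_0:=1$.

\begin{theorem}[Boc Thaler {\cite[Theorem~1.4]{BT}}]\label{thm:main}
Let $m>1$ be an integer with $b_j^m<a_j$ for all $j$.
\begin{enumerate}
\item[(i)] The basin $\Omega$ is parabolic.
\item[(ii)] If also $B_{j-1}\le b_j^m$ for all large $j$, then
$\Omega\simeq\C^2$.
\end{enumerate}
\end{theorem}

In \cite{BT}, part (i) is derived from three lemmas on relative extremal
functions. We need neither these functions nor their behaviour under
exhaustion, because the given plurisubharmonic function can be estimated
directly. For uniformly attracting sequences this direct argument is due to
Abbondandolo, Arosio, Forn\ae ss, Majer, Peters, Raissy and Vivas
\cite[Section~4]{Survey}. Our contribution to (i) is only to observe that it
needs no uniformity.

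For part (ii) we replace both hypotheses by the single condition
\begin{equation}\label{eq:K}
K:=\sup_{j\ge1}\frac{B_j}{a_jA_{j-1}^{\eta}}<\infty
\qquad\text{for some }\eta>0,
\end{equation}
and prove in Theorem~\ref{thm:uniform} that $\Omega$ is then the basin of a
uniformly attracting sequence. The idea of rescaling the orbits and taking
roots of the linear parts is Boc Thaler's \cite[Theorem~2.6]{BT}. The new point
is the scale $B_jA_j^{-\eta}$. At this scale the singular values of the $j$-th
linear part lie between $a_j^{1+\eta}$ and $a_j^{\eta}$, however $a_j$ and
$b_j$ are related. The order of the root can then be read off from $a_j$. The
comparison of the two singular values made in \cite{BT} is no longer needed,
nor are the auxiliary scalar contraction and the passage to a tail of the
sequence.

\begin{remark}
Theorem~\ref{thm:BV} is the only non-classical result that we quote, and we do
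not simplify its proof. It enters in the last line of the proof of (ii), as it
does in \cite{BT}. It is the special case of (ii) in which $a_j$ and $b_j$ are
constant, so any proof of (ii) must either quote it or reprove it. Part (i) and
Theorems~\ref{thm:parabolic}, \ref{thm:uniform} and \ref{thm:henon} do not
depend on it.
\end{remark}

\noindent\emph{Organization.}
Section~\ref{sec:general} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:henon} is an application, in which the parabolicity criterion
of \cite{BT} for H\'enon maps is recovered from Theorem~\ref{thm:parabolic}.

\section{Contraction criteria for general sequences}\label{sec:general}

After conjugating all maps by one dilation, we may take $R=1$ in
\eqref{eq:bounds}. Then $A_n\le B_n\le b^n$, and
\begin{equation}\label{eq:products}
A_n\|p\|\le\|F(n)(p)\|\le B_n\|p\|\qquad(p\in\B).
\end{equation}
Thus $\Omega$ is the increasing union of the domains $F(n)^{-1}(\B)$. In
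particular it is connected, and it is Stein by the Behnke--Stein theorem. The
orbit of any $p\in\Omega$ eventually enters $\B$, so there is a constant $C_p$
with
\begin{equation}\label{eq:orbit}
\|F(n)(p)\|\le C_pB_n\qquad(n\ge1).
\end{equation}

\subsection{A criterion for parabolicity}

\begin{theorem}\label{thm:parabolic}
Suppose that there is $\eta>0$ such that
$$
\liminf_{n\to\infty}A_n^{-\eta}\,\|F(n)(p)\|<\infty
\qquad\text{for every }p\in\Omega.
$$
Then $\Omega$ is parabolic.
\end{theorem}

\begin{proof}
Suppose that $u$ is plurisubharmonic, bounded above and nonconstant on
$\Omega$. By the maximum principle, its maximum on $\overline{\B}_{1/2}$ is
less than its supremum on $\Omega$. So we may normalize $u$ to have
$\sup_\Omega u=0$ and $u\le-1$ on $\overline{\B}_{1/2}$.

Put $\beta_n:=A_n/2$. By \eqref{eq:products}, the boundary of the neighbourhood
$F(n)(\B_{1/2})$ of the origin misses $\B_{\beta_n}$. Hence
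$\overline{\B}_{\beta_n}\subset F(n)(\overline{\B}_{1/2})$. Therefore
$v_n:=u\circ F(n)^{-1}$ satisfies $v_n\le0$ on $\B$ and $v_n\le-1$ on
$\overline{\B}_{\beta_n}$. On each complex line through the origin, the
function $v_n(z)+\log\|z\|/\log\beta_n$ is subharmonic in the annulus
$\beta_n<\|z\|<1$, with nonpositive upper limits at the boundary. The maximum
principle gives
$$
v_n(z)\le-\min\Bigl\{1,\frac{\log\|z\|}{\log\beta_n}\Bigr\}
\qquad(0<\|z\|<1).
$$
Given $p\in\Omega\setminus\{0\}$, take $z=F(n)(p)$ and let $n\to\infty$ along a
subsequence on which $\|z\|=O(A_n^\eta)$. Then $v_n(z)=u(p)$, and the quotient
has lower limit at least $\eta$, because $A_n\to0$. Thus $u\le-\min\{1,\eta\}$
on all of $\Omega$, contrary to $\sup_\Omega u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
We have $B_n\le A_n^{1/m}$. By \eqref{eq:orbit}, Theorem~\ref{thm:parabolic}
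applies with $\eta=1/m$.
\end{proof}

\subsection{A criterion for \texorpdfstring{$\Omega\simeq\C^2$}{Omega=C2}}

The map $F_j$ is nearly linear at distances much smaller than $a_j/b_j$ from
the origin, and an orbit arrives there with size $O(B_{j-1})$. Condition
\eqref{eq:K} says that the second scale is below the first with a factor
$A_{j-1}^\eta$ to spare. We use this factor to make the linear parts contract.

\begin{theorem}\label{thm:uniform}
If \eqref{eq:K} holds, then $\Omega$ is the basin of a uniformly attracting
sequence of automorphisms of $\C^2$.
\end{theorem}

\begin{proof}
Put $r_j:=B_jA_j^{-\eta}$. Then $r_0=1$, and \eqref{eq:K} gives
$r_{j-1}\le r_{j-1}b_j/a_j\le K$. By \eqref{eq:bounds}, the singular values of
$L_j:=DF_j(0)$ lie in $[a_j,b_j]$. Write
$$
\frac{F_j(r_{j-1}z)}{r_j}=M_jG_j(z),
\qquad
M_j:=\frac{a_j^\eta}{b_j}L_j,
\qquad
G_j(z):=\frac{L_j^{-1}F_j(r_{j-1}z)}{r_{j-1}}.
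$$

The map $F_j-L_j$ is bounded by $2b_j$ on $\B$ and vanishes to second order at
the origin. So $\|F_j(p)-L_jp\|\le2b_j\|p\|^2$ on $\B$ by the Schwarz lemma,
and
\begin{equation}\label{eq:G}
\|G_j(z)-z\|\le2\,\frac{r_{j-1}b_j}{a_j}\,\|z\|^2\le2K\|z\|^2
\qquad(\|z\|<1/K).
\end{equation}

The singular values of $M_j$ lie in $[a_j^{1+\eta},a_j^{\eta}]$. The integer
$N_j:=\lfloor\log a_j/\log b\rfloor$ is positive and satisfies
$b^2\le a_j^{1/N_j}\le b$. By polar decomposition $M_j=Q_j^{N_j}U_j$, where
$U_j$ is unitary and $Q_j$ is positive definite with eigenvalues in
$[b^{2+2\eta},b^{\eta}]$.

Let $(f_n)$ be the sequence of automorphisms obtained by listing, for
$j=1,2,\ldots$, the map $Q_jU_jG_j$ followed by $N_j-1$ copies of $Q_j$. Fix
$0<\delta<1$ with $(1+\delta)b^\eta<1$. By \eqref{eq:G},
$$
(1-\delta)\,b^{2+2\eta}\|z\|\le\|f_n(z)\|\le(1+\delta)\,b^{\eta}\|z\|
\qquad\bigl(\|z\|<\delta/(2K)\bigr),
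$$
so $(f_n)$ is uniformly attracting. The $j$-th group of maps has composition
$M_jG_j$, and hence
$$
f(N_1+\cdots+N_j)=F(j)/r_j.
$$
If $f(n)(p)\to0$, then $F(j)(p)\to0$, since $r_j\le K$. Conversely, if
$p\in\Omega$, then \eqref{eq:orbit} gives
$\|F(j)(p)\|/r_j\le C_pA_j^\eta\to0$. So the orbit of $p$ under $(f_n)$ enters
$\B_{\delta/(2K)}$, and therefore tends to the origin. Thus the basin of
$(f_n)$ is $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
For large $j$ we have $B_{j-1}\le b_j^m$ and $B_{j-1}\le A_{j-1}^{1/m}$, so
$$
B_j=b_j\,B_{j-1}^{1-1/m}\,B_{j-1}^{1/m}
\le b_j^m\,A_{j-1}^{1/m^2}\le a_j\,A_{j-1}^{1/m^2}.
$$
Hence \eqref{eq:K} holds with $\eta=1/m^2$. Theorems~\ref{thm:uniform} and
\ref{thm:BV} give $\Omega\simeq\C^2$.
\end{proof}

\begin{remark}
Condition \eqref{eq:K} is strictly weaker than the hypotheses of
Theorem~\ref{thm:main}\,(ii). Let $b_j=1/2$, let $a_j=2^{-2-j/2}$ when $j$ is a
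power of $2$, and let $a_j=1/4$ otherwise. Then $A_{j-1}\ge8^{-j}$, so
\eqref{eq:K} holds with $\eta=1/6$ and $K\le4$. But no $m$ satisfies
$b_j^m<a_j$ for all $j$.
\end{remark}

\section{Parabolicity in the quadratic H\'enon family}\label{sec:henon}

Let $F_n(z,w)=(z^2+c_nw,c_nz)$, where $0<c_n<1$ and $c_n\to0$. In \cite{BT} the
next result is proved with the help of a derivative normalization of the maps
$F(n)$. Theorem~\ref{thm:parabolic} makes that unnecessary.

\begin{theorem}[Boc Thaler {\cite[Theorem~1.7]{BT}}]\label{thm:henon}
Suppose that $\liminf2^{-n}\log(1/c_n)=0$, and that for some integer $m>1$ we
have $c_1\cdots c_{n-1}\ge c_n^m$ for all large $n$. Then $\Omega$ is
parabolic.
\end{theorem}

\begin{proof}
Removing finitely many initial maps preserves the hypotheses and changes
$\Omega$ by an automorphism. So assume that $c_n\le1/4$ for all $n$. Let
$p=(z,w)\in\B_{1/4}$ and $y=F_n(p)$. Then
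$$
\|y\|\le\|p\|^2+c_n\|p\|\le\tfrac12\|p\|,
\qquad c_n|z|\le\|y\|,
\qquad c_n|w|\le\|y\|+\tfrac14|z|.
$$
The last two inequalities give
$\|p\|\le\bigl(2/c_n+1/(4c_n^2)\bigr)\|y\|\le\|y\|/c_n^2$. Thus
\eqref{eq:bounds} holds with $R=1/4$, $a_n=c_n^2$ and $b_n=1/2$, and
$c_{n+1}\le A_n^{1/(2m)}$ for large $n$.

By Theorem~\ref{thm:parabolic}, it is enough to show that for each $p\in\Omega$
the numbers $\delta_n:=\|F(n)(p)\|$ satisfy $\delta_n\le c_{n+1}$ infinitely
often. Here we argue as in \cite[Lemma~4.2]{BT}, which follows Forn\ae ss and
Pal \cite{FP}. If the claim fails, then
$\delta_{n+1}\le\delta_n^2+c_{n+1}\delta_n\le2\delta_n^2$ for all large $n$.
Since $\delta_n\to0$, there is $\kappa>0$ with
$c_{n+1}<\delta_n\le\exp(-\kappa2^n)$ for all large $n$. This contradicts
$\liminf2^{-n}\log(1/c_n)=0$.
\end{proof}

\subsection{Concluding remarks}
The proofs of Theorems~\ref{thm:parabolic} and \ref{thm:uniform} work unchanged
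in $\C^k$. Theorem~\ref{thm:uniform} also shows that the domains covered by
\eqref{eq:K}, and those covered by Theorem~\ref{thm:main}\,(ii), are exactly
the basins of uniformly attracting sequences. Any further substantial
simplification of (ii) would therefore have to simplify
Theorem~\ref{thm:BV} itself. We do not know whether the inequalities
$b_j^m<a_j$ alone force $\Omega\simeq\C^2$.

\end{document}
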